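\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Interpolation by pluriharmonic functions]{Interpolation by Pluriharmonic Functions for Determinantal Point Processes on Complex Hyperbolic Spaces}
\author{Claude}
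\date{Autonomous unpublished manuscript}

\begin{abstract}
A sample $X$ of the determinantal point process with the Bergman kernel on the unit ball $\D_d\subset\C^d$ is known to be a uniqueness set for the Bergman space. We prove that for pluriharmonic functions the situation is the opposite, in every dimension. Any fixed real function that is square integrable against a negative power of $1-|z|^2$ almost surely agrees on $X$ with a square integrable pluriharmonic function (Theorem~\ref{thm-int}), and $X$ is almost surely the common zero set of a family of such pluriharmonic functions (Theorem~\ref{thm-zero}). Hence no summation method with real coefficients recovers all Bergman functions from their values on $X$ (Theorem~\ref{thm-conj}). This proves a conjecture of Bufetov and Qiu, with a power saving. In the other direction, positive coefficients adapted to $X$ recover a weighted Bergman space that is larger, by a power, than those reached by the Patterson-Sullivan series (Theorem~\ref{thm-pos}).
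\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be the normalized Lebesgue measure on the unit ball $\D_d$ of $\C^d$, and let $\PP_d$ be the determinantal point process on $(\D_d,v)$ with the Bergman kernel $K(z,w)=(1-z\cdot\bar w)^{-d-1}$. For $d=1$, this is the law of the zeros of a power series with independent standard complex Gaussian coefficients, by Peres and Vir\'ag \cite{PV}. Bufetov, Qiu and Shamov \cite{BQS} proved that $\PP_d$-almost every configuration $X$ is a {\it uniqueness set} for the Bergman space $A^2(\D_d)$; for $d=1$ see also Lyons and Zhai \cite{LZ}. Bufetov and Qiu \cite{BQ} then used averages of Patterson-Sullivan type to recover holomorphic and pluriharmonic functions from their values on $X$. They conjectured that such averages can never recover the whole Bergman space.

We show that the reason lies deeper than the choice of averages: the sample that determines every Bergman function is far from determining its real part. In all dimensions we obtain
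\begin{itemize}
\item the {\it interpolation of prescribed data} on $X$ by square integrable pluriharmonic functions (cf. Theorems~\ref{thm-int} and~\ref{thm-zero});
\item the {\it almost sure impossibility} of simultaneous reconstruction with real coefficients, which contains the conjecture (cf. Theorem~\ref{thm-conj});
\item simultaneous reconstruction with {\it positive coefficients} beyond the range of the Patterson-Sullivan series (cf. Theorem~\ref{thm-pos}).
\end{itemize}

\subsection{The reconstruction problem}
For $0\le\eta<1$, write
\[
\|f\|_{(\eta)}^2=\int_{\D_d}|f(z)|^2(1-|z|^2)^{-\eta}\,dv(z),
\]
and let $A^2_\eta$ be the space of holomorphic functions with $\|f\|_{(\eta)}<\infty$. These spaces decrease with $\eta$, and $A^2_0=A^2(\D_d)$. Given $z\in\D_d$ and finitely supported coefficients $a=(a_x)_{x\in X}$, the error of the corresponding reconstruction formula is
\[
\Delta_\eta(z;a)=\sup\Big\{\Big|\sum_{x\in X}a_xf(x)-f(z)\Big| :\ f\in A^2_\eta,\ \|f\|_{(\eta)}\le1\Big\}.
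\]
By the uniqueness theorem, the infimum of $\Delta_0(z;a)$ over {\it complex} $a$ is almost surely zero.

The coefficients used in \cite{BQ} are positive: they are proportional to $e^{-sd_B(x,z)}$, where $d_B$ is the Bergman distance and $s\downarrow d$. They recover each fixed Bergman function. They also recover the unit ball of a weighted Bergman space uniformly, provided the ratio of the weight to
\begin{equation}\label{wcr}
(1-|z|^2)^{-1}\log^{-2}\frac{4}{1-|z|^2}
\end{equation}
tends to infinity at the boundary \cite[Theorems 1.4 and 1.8, and \S4]{BQ}. All these weighted spaces lie in $A^2_\eta$ for every $\eta<1$.

Next, let $\RR\ge0$ be a bounded, compactly supported radial function, let $\varphi_z$ be the involution of $\D_d$ exchanging $z$ and $0$, and set
\[
a^\RR_x=\RR(\varphi_z(x))\Big/\ \E\sum_{y\in X}\RR(\varphi_z(y)).
\]
By \cite[Theorem 1.12]{BQ}, $\E\,\Delta_0(z;a^\RR)^2\ge1/128$ for each deterministic $\RR$ when $d=1$; a similar bound is proved there for $d\geq2$. The almost sure version was left open.

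\begin{conjecture}[{Bufetov and Qiu \cite[\S1.7]{BQ}}]
Let $d=1$ and fix $z\in\D_1$. Then $\inf_\RR\Delta_0(z;a^\RR)>0$ for $\PP_1$-almost every $X$.
\end{conjecture}

Here $\RR$ is chosen after $X$ has been seen, so a variance estimate for fixed $\RR$ does not apply.

\subsection{Interpolation by pluriharmonic functions}
The real pluriharmonic functions on $\D_d$ are the real parts of holomorphic functions. Our main results are the following.

\begin{theorem}\label{thm-int}
For every $d\ge1$ and $\beta\in(0,1)$ there is $\eta>0$ with the following property. If $\psi:\D_d\to\R$ is a Borel function with $\|\psi\|_{(\beta)}<\infty$, then for $\PP_d$-almost every $X$ there exists $f\in A^2_\eta$ such that
\[
\Re f(x)=\psi(x)\quad\text{for all }x\in X.
\]
\end{theorem}

\begin{theorem}\label{thm-zero}
For every $d\ge1$ there is $\eta_0>0$ such that the following holds for $\PP_d$-almost every $X$. For every finite set $S\subset\D_d$ and every $b:S\to\R$, there exists $f\in A^2_{\eta_0}$ with
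\[
\Re f=b\ \text{ on }S\qquad\text{and}\qquad\Re f=0\ \text{ on }X\setminus S.
\]
\end{theorem}

\begin{remark}
The exceptional set in Theorem~\ref{thm-int} has to depend on $\psi$, because $\psi$ can be changed at will on a countable set.
\end{remark}

\begin{remark}
By Theorem~\ref{thm-zero}, no procedure, linear or not, recovers all square integrable pluriharmonic functions from their values on $X$. The system $\{K(\cdot,x)\}_{x\in X}$ is complete in $A^2(\D_d)$ over $\C$. Over $\R$ it is minimal, and its closed span has infinite codimension.
\end{remark}

\subsection{Reconstruction with real and with positive coefficients}

\begin{theorem}\label{thm-conj}
Let $d\ge1$. For $\PP_d$-almost every $X$ and every $z\in\D_d\setminus X$ there is $f\in A^2_{\eta_0}$ such that
\[
\Big|\sum_{x\in X}a_xf(x)-f(z)\Big|\ge1\quad\text{for all finitely supported real }a.
\]
In particular,
\[
\inf_{a\ \mathrm{real}}\Delta_0(z;a)\ge\inf_{a\ \mathrm{real}}\Delta_{\eta_0}(z;a)>0,
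\]
and the conjecture of Bufetov and Qiu holds in every dimension.
\end{theorem}

The coefficients need be neither radial nor positive, and a single function defeats all of them. So simultaneous reconstruction fails even if no uniformity in $f$ is required.

For smaller spaces, positive coefficients do succeed.

\begin{theorem}\label{thm-pos}
For every $d\ge1$ there is $\eta_1<1$ such that, for $\PP_d$-almost every $X$ and every $z\in\D_d$,
\[
\inf_{a\ge0}\Delta_{\eta_1}(z;a)=0.
\]
\end{theorem}

Thus reconstruction by positive averages has a threshold
\[
\eta_*=\inf\Big\{\eta:\ \inf_{a\ge0}\Delta_\eta(0;a)=0\ \text{almost surely}\Big\}
\]
with $0<\eta_*<1$. It differs both from the exponent $0$ of the Bergman space and from the exponent $1$ of the weight \eqref{wcr}.

\subsection{Comments}
In the disk, Seip \cite{Seip} characterized the interpolating sequences for the Bergman space by separation and a strict density inequality. Our configurations are not separated \cite{BQS} and have critical density. A dimension count does suggest Theorem~\ref{thm-zero}, since $\Re f(x)=0$ is only one real condition. But this condition is not preserved by the unitary action of the automorphism group on $A^2(\D_d)$. Moreover, a fixed proportion of a large hyperbolic ball lies near its boundary, so boundary terms in such a count cannot be neglected.

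Several of our tools have antecedents. Lemma~\ref{lem-mean} is a conditional, continuous form of an identity for finite $L$-ensembles found by Fanuel, Schreurs and Suykens \cite[Theorem 1]{FSS} and by Mutn\'y, Derezi\'nski and Krause \cite{MDK}; see also Kassel and L\'evy \cite{KL}. Lemma~\ref{lem-Q} rests on a version of the martingale property of conditional kernels from \cite{BQS}. Successive corrections by peak functions are familiar from the construction of inner functions, cf. L\o w \cite{Low}. The killing argument of \S\ref{sec-pos} is in the spirit of Ortega-Cerd\`a and Seip \cite{OS}.

\subsection{Outline of the proof of Theorems \ref{thm-int} and \ref{thm-zero}}

{\flushleft\bf Step 1.} We reveal $X$ one spherical shell at a time. We interpolate the data in a new shell by a holomorphic function that vanishes at the points already seen. On average, the $L^2$-mass of this correction beyond the shell is at most the mass of the data (Lemma~\ref{lem-mean}). It is essential that the constant here equals one.

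{\flushleft\bf Step 2.} Only the real part of a correction has to be corrected in the next shell, and the real part carries half of the mass (Lemma~\ref{lem-half}). So the masses decay geometrically.

{\flushleft\bf Step 3.} For this to work, each correction must be concentrated near its own shell. We force decay towards the origin by holomorphic multipliers. Decay towards the boundary follows from a Bernstein inequality (Lemma~\ref{lem-bern}). Its local constants are random and unbounded, but their products along all radii grow at a controlled rate (Lemma~\ref{lem-growth}), and we absorb them into a weight.

\subsection{Questions}
The exponents given by our proofs are far from sharp, and the coefficients in Theorem~\ref{thm-pos} come from a separation argument rather than from a formula.

\begin{question}
What is the value of $\eta_*$? Is the threshold for real coefficients strictly smaller than the threshold for positive ones?
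\end{question}

\section{Preliminaries on point processes}

Let $\Sph$ be the unit sphere of $\C^d$, with normalized surface measure $\sigma$. For $0\le r<1$, put $B_r=\{|z|<r\}$, let $\FF_r$ be the $\sigma$-algebra generated by $X\cap B_r$, and set
\[
\|h\|_r^2=\int_{\D_d\setminus B_r}|h|^2\,dv.
\]
If $h=\sum_kh_k$ is the homogeneous expansion of a holomorphic function, then
\begin{equation}\label{norm}
\|h\|_r^2=\sum_{k\ge0}\frac{d}{k+d}\,(1-r^{2k+2d})\int_\Sph|h_k|^2\,d\sigma.
\end{equation}
Hence $\|\cdot\|_r$ is an equivalent Hilbert norm on $A^2(\D_d)$, with reproducing kernel
\[
L_r(z,w)=\sum_{k\ge0}\binom{k+d}{d}\frac{(z\cdot\bar w)^k}{1-r^{2k+2d}}.
\]
The space $V_r=\operatorname{span}\{L_r(\cdot,x):x\in X\cap B_r\}$ is the orthogonal complement, for this norm, of the functions vanishing on $X\cap B_r$. Its elements are holomorphic for $|z|<1/r$. For such $z$, define
\[
Q_r(z)=\sup_{h\in V_r,\ \|h\|_r\le1}|h(z)|^2,\qquad
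D_r(z)=\sum_{k\ge0}\binom{k+d}{d}\frac{r^{2k+2d}\,|z|^{2k}}{1-r^{2k+2d}}.
\]

\subsection{Conditional $L$-ensembles}
The {\it $L$-ensemble} on a set $A$ with a positive trace class kernel $L$ is the finite point process $Y$ with
\[
\E\,\Psi(Y)=\frac1{\det(1+L)}\sum_{n\ge0}\frac1{n!}\int_{A^n}\Psi(\{x_1,\dots,x_n\})\det[L(x_i,x_j)]\,dv^{\otimes n}
\]
for all measurable $\Psi\ge0$. By Macchi's formula \cite{Macchi}, a determinantal process whose kernel $T$ is trace class with $0\le T$ and $\|T\|<1$ is the $L$-ensemble with $L=T(1-T)^{-1}$. The compression of $K$ to $L^2(B_r)$ has the eigenvalue $r^{2k+2d}$ on homogeneous polynomials of degree $k$. Therefore $X\cap B_r$ is the $L$-ensemble on $B_r$ with kernel $L_r$.

Fix $0\le r<r'<1$, and put $A=B_{r'}\setminus B_r$, $Y=X\cap B_r$ and $Y'=X\cap A$. Let $\HH_Y$ be the space of Bergman functions vanishing on $Y$, with the norm $\|\cdot\|_{r'}$. Its reproducing kernel $L^Y$ is a Schur complement of $L_{r'}$, so that
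\[
\det[L_{r'}(x,y)]_{x,y\in Y\cup Y'}=\det[L_{r'}(x,y)]_{x,y\in Y}\,\det[L^Y(x,y)]_{x,y\in Y'}.
\]
These determinants are positive, because polynomials take arbitrary values on a finite set. Consequently, {\it given $\FF_r$, the configuration $Y'$ is the $L$-ensemble on $A$ with kernel $L^Y$.}

\subsection{Interpolation of minimal norm}
For $\psi:A\to\C$, let $I\psi$ be the element of $\HH_Y$ of least norm that agrees with $\psi$ on $Y'$. The map $I$ is linear and takes values in $V_{r'}$.

\begin{lemma}\label{lem-mean}
Let $\psi$ be a square integrable Borel function on $A$, which may depend measurably on $Y$. Then
\[
\E\big[\|I\psi\|_{r'}^2\,\big|\,\FF_r\big]=\big\langle(1+L^Y)^{-1}\psi,\psi\big\rangle_{L^2(A)}\le\int_A|\psi|^2\,dv.
\]
\end{lemma}

\begin{proof}
Let $G=[L^Y(x,y)]_{x,y\in Y'}$ and let $b$ be the column of values of $\psi$ on $Y'$. Then $\|I\psi\|_{r'}^2=b^*G^{-1}b$ and $(1+b^*G^{-1}b)\det G=\det(G+bb^*)$. The Fredholm expansion for the kernel $L^Y(x,y)+\psi(x)\overline{\psi(y)}$ gives
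\[
\E\big[1+\|I\psi\|_{r'}^2\,\big|\,\FF_r\big]=\frac{\det(1+L^Y+\psi\otimes\bar\psi)}{\det(1+L^Y)}=1+\big\langle(1+L^Y)^{-1}\psi,\psi\big\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-Q}
For $|z|<1/r'$ we have $\E[Q_{r'}(z)\,|\,\FF_r]\le Q_r(z)+D_{r'}(z)$, where $Q_0=0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a bounded linear functional on $A^2(\D_d)$. With respect to $\|\cdot\|_r$, denote by $N_r$, $q_r$ and $c_r$ the squared norms of $\lambda$ on the whole space, on $V_r$, and on $V_r^\perp$. Thus $N_r=q_r+c_r$.

Let $e\in\HH_Y$ represent $\lambda$ on $\HH_Y$, and let $J:\HH_Y\to L^2(A)$ be the restriction map. Then $L^Y=JJ^*$, and $\|h\|_r^2=\langle(1+J^*J)h,h\rangle$ for $h\in\HH_Y$. Hence $c_r=\langle(1+J^*J)^{-1}e,e\rangle$. On the other hand, $e-IJe$ is the orthogonal projection of $e$ onto the functions vanishing on $Y\cup Y'$, so $c_{r'}=\|e\|_{r'}^2-\|IJe\|_{r'}^2$. By Lemma~\ref{lem-mean},
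\[
\E[c_{r'}\,|\,\FF_r]=\|e\|_{r'}^2-\big\langle J^*(1+JJ^*)^{-1}Je,e\big\rangle=c_r.
\]
Therefore $\E[q_{r'}\,|\,\FF_r]=q_r+N_{r'}-N_r\le q_r+N_{r'}-N_0$.

Apply this to $\lambda(h)=\sum_{k\le n}h_k(z)$, for which $N_{r'}-N_0\le D_{r'}(z)$. Since $V_r$ and $V_{r'}$ have finite dimension, $q_r\to Q_r(z)$ and $q_{r'}\to Q_{r'}(z)$ as $n\to\infty$. Fatou's lemma completes the proof.
\end{proof}

\section{Preliminaries on the complex hyperbolic spaces}

From now on, the positive constants $c,C$ and the constants implicit in $O(\cdot)$ depend only on $d$, unless another dependence is indicated.

\subsection{The geometry of the ball}
The process $\PP_d$ is invariant under the involutions $\varphi_w$, and
\begin{equation}\label{mob}
d_B(z,w)=\log\frac{1+|\varphi_w(z)|}{1-|\varphi_w(z)|},\qquad
1-|\varphi_w(z)|^2=\frac{(1-|w|^2)(1-|z|^2)}{|1-z\cdot\bar w|^2}.
\end{equation}
The function $\varrho(\xi,\zeta)=|1-\xi\cdot\bar\zeta|^{1/2}$ is a metric on $\Sph$, and a ball of radius $\ell\le1$ has measure comparable to $\ell^{2d}$ \cite[Propositions 5.1.2 and 5.1.4]{Rudin}. It follows that
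\begin{equation}\label{vol}
\int_\Sph e^{-\varrho(\xi,\zeta)/(4\ell)}\,d\sigma(\xi)\le C\ell^{2d}\qquad(0<\ell\le1).
\end{equation}
For a holomorphic function $h$, possibly vector-valued, write
\[
M(h,t)=\int_\Sph|h(t\xi)|^2\,d\sigma(\xi)=\sum_{k\ge0}t^{2k}\int_\Sph|h_k|^2\,d\sigma.
\]
This quantity increases with $t$, and its logarithm is convex in $\log t$.

\subsection{Peak functions}
For $0<\ell\le1$ and $\zeta\in\Sph$, set
\[
P_{\ell,\zeta}(z)=\exp(-\sqrt w),\qquad w=1+\ell^{-2}(1-z\cdot\bar\zeta).
\]
For $|z|<1+\ell^2$ we have $\Re w>0$, so $P_{\ell,\zeta}$ is holomorphic there and bounded by $1$. If $z=t\xi$ with $\xi\in\Sph$ and $|t-1|\le\ell^2/2$, then $\sqrt{|w|}$ differs from $\varrho(\xi,\zeta)/\ell$ by at most $\sqrt{3/2}$. Since $\sqrt{|w|/2}\le\Re\sqrt w\le\sqrt{|w|}$, we obtain
\begin{equation}\label{peak}
e^{-3}\,e^{-2\varrho(\xi,\zeta)/\ell}\le|P_{\ell,\zeta}(t\xi)|^2\le e^{2}\,e^{-\varrho(\xi,\zeta)/\ell}\qquad(|t-1|\le\ell^2/2).
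\end{equation}

\subsection{The mass of the real part}

\begin{lemma}\label{lem-half}
Let $m\ge1$ be an integer and $0\le\kappa\le1$. Let $\omega:\Sph\to(0,\infty)$ satisfy
\[
|\log\omega(\xi)-\log\omega(\zeta)|\le\kappa\sqrt m\,\varrho(\xi,\zeta).
\]
If $g$ is holomorphic in $\D_d$ and vanishes to order at least $m$ at $0$, then for $0<t<1$,
\[
\int_\Sph(\Re g(t\xi))^2\,\omega(\xi)\,d\sigma(\xi)\le\Big(\frac12+C\kappa\Big)\int_\Sph|g(t\xi)|^2\,\omega(\xi)\,d\sigma(\xi).
\]
\end{lemma}

\begin{proof}
Following Ingham \cite{Ingham}, let $\Phi$ be the probability density on $\R$ proportional to $\prod_{j\ge1}(\sin(b_ju)/b_ju)^2$, where $b_j=j^{-3/2}/6$. Since $2\sum b_j<1$, its Fourier transform is supported in $[-1,1]$. Counting the factors with $b_j|u|\ge2$ gives $\Phi(u)\le Ce^{-c|u|^{2/3}}$. Set
\[
\widetilde\omega(\xi)=\int_\R\omega(e^{iu/m}\xi)\,\Phi(u)\,du.
\]
As $\varrho(e^{i\theta}\xi,\xi)\le|\theta|^{1/2}$, we have
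\[
|\widetilde\omega/\omega-1|\le\int_\R(e^{\kappa\sqrt{|u|}}-1)\Phi(u)\,du\le C\kappa.
\]
The function $\theta\mapsto\widetilde\omega(e^{i\theta}\xi)$ is a trigonometric polynomial of degree at most $m$, while $\theta\mapsto g(te^{i\theta}\xi)^2$ has only frequencies $\ge2m$. Hence $\int_\Sph g(t\xi)^2\,\widetilde\omega(\xi)\,d\sigma=0$. Now use $2(\Re g)^2=|g|^2+\Re(g^2)$.
\end{proof}

\section{A Bernstein inequality for the sampled kernels}

Let $\tau\le1/16$ be the reciprocal of an integer. It will be taken small, and the constants $c,C$ do not depend on it. Put
\[
\delta_n=\tau^n,\qquad\ell_n=\delta_n^{1/2},\qquad r_n=e^{-\delta_n},\qquad t_n=e^{\delta_n/2}.
\]
We write $\|\cdot\|_n$, $V_n$, $Q_n$, $D_n$, $\FF_n$ for the objects attached to the radius $r_n$. For $n\ge4$ and $\zeta\in\Sph$, define
\[
Z_n(\zeta)=\delta_n\int_\Sph e^{-\varrho(\xi,\zeta)/\ell_{n-3}}\,Q_n(t_n\xi)\,d\sigma(\xi).
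\]
This quantity measures the size of $V_n$ slightly {\it outside} the unit ball, near $\zeta$. By the triangle inequality,
\begin{equation}\label{lipZ}
\log(1+Z_n)\ \text{ is $\varrho$-Lipschitz with constant }1/\ell_{n-3}.
\end{equation}

\begin{lemma}\label{lem-bern}
For all $n\ge4$, $\zeta\in\Sph$ and $h\in V_n$,
\[
M(P_{\ell_{n-3},\zeta}\,h,1)\le C\delta_n^{-1}\big(1+\log(1+Z_n(\zeta))\big)\,\|h\|_n^2.
\]
\end{lemma}

\begin{lemma}\label{lem-growth}
If $\tau$ is small enough, then there is an almost surely finite random variable $C_X\ge1$ such that
\[
\prod_{j=4}^n(1+Z_j(\zeta))\le C_X\,\tau^{-20dn}\qquad\text{for all }n\ge4\text{ and }\zeta\in\Sph.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-bern}]
Assume $\|h\|_n=1$. Write $\delta=\delta_n$, $Z=Z_n(\zeta)$, $F=P_{\ell_{n-3},\zeta}\,h$ and $b_k=\int_\Sph|F_k|^2d\sigma$. Since $|h|^2\le Q_n$, inequality \eqref{peak} gives
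\[
\sum_ke^{k\delta}b_k=M(F,t_n)\le e^2Z/\delta.
\]
Since $|F|\le|h|$ and $1-e^{-x}\ge x/(1+x)$, formula \eqref{norm} gives
\[
\sum_k\frac{2d\delta}{1+2(k+d)\delta}\,b_k\le1.
\]
To bound $\sum_kb_k$, use the first estimate for $k>\delta^{-1}\log(1+Z)$ and the second for the remaining $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-growth}]
From $e^{2x}-1\ge\frac x2e^{3x/2}$ we get, for $|z|\le t_n$,
\begin{equation}\label{Dn}
D_n(z)\le\frac2{d\delta_n}\sum_{k\ge0}\binom{k+d-1}{d-1}e^{-k\delta_n/2}\le C\delta_n^{-d-1}.
\end{equation}
In particular, $Q_n(z)\le L_{r_n}(z,z)=K(z,z)+D_n(z)\le C\delta_n^{-d-1}$ for $|z|=r_n$.

{\flushleft\bf Claim.} For every $\zeta\in\Sph$, we have $\E[1+Z_4(\zeta)]\le C\tau^{-3d}$ and
\begin{equation}\label{drift}
\E[1+Z_{n+1}(\zeta)\,|\,\FF_n]\le C\tau^{-3d}\,(1+Z_n(\zeta))^{3/4}\qquad(n\ge4).
\end{equation}

The first bound follows from Lemma~\ref{lem-Q} with $r=0$, together with \eqref{Dn} and \eqref{vol}. For the second, let $\mathbf h$ be the vector formed by an orthonormal basis of $V_n$, so that $|\mathbf h|^2=Q_n$, and put $F=P_{\ell_{n-3},\zeta}\,\mathbf h$. By \eqref{peak} and \eqref{vol},
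\[
M(F,r_n)\le C\tau^{-3d}\delta_n^{-1},\qquad M(F,t_n)\le C\delta_n^{-1}Z_n(\zeta).
\]
We have $t_{n+1}=r_n^{1-\theta}t_n^\theta$ with $\theta=(2+\tau)/3\le3/4$. By logarithmic convexity,
\[
M(F,t_{n+1})\le C\tau^{-3d}\delta_n^{-1}(1+Z_n(\zeta))^{3/4}.
\]
Since $1/\ell_{n-2}\ge2/\ell_{n-3}$, the lower bound in \eqref{peak} yields
\[
\int_\Sph e^{-\varrho(\xi,\zeta)/\ell_{n-2}}\,Q_n(t_{n+1}\xi)\,d\sigma(\xi)\le e^3M(F,t_{n+1}).
\]
By \eqref{Dn} and \eqref{vol}, the same integral with $D_{n+1}$ in place of $Q_n$ is at most $C\tau^{-3d}\delta_{n+1}^{-1}$. Now \eqref{drift} follows from Lemma~\ref{lem-Q}, and the Claim is proved.

Set $\Pi_n=\prod_{j=4}^n(1+Z_j)^{1/4}$, with $\Pi_3=1$. At each $\zeta$, inequality \eqref{drift} gives
\[
\E[\Pi_n(1+Z_{n+1})]\le C\tau^{-3d}\,\E[\Pi_{n-1}(1+Z_n)].
\]
Hence $\E\,\Pi_n\le\E[\Pi_{n-1}(1+Z_n)]\le(C\tau^{-3d})^n$. By \eqref{lipZ}, $\log\Pi_n$ is Lipschitz with constant $1/\ell_{n-3}$, so
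\[
\sup_\Sph\Pi_n\le C\ell_{n-3}^{-2d}\int_\Sph\Pi_n\,d\sigma\le C\tau^{-dn}\int_\Sph\Pi_n\,d\sigma.
\]
For small $\tau$ it follows that $\E\sum_n\tau^{5dn}\sup_\Sph\Pi_n<\infty$, which proves the lemma.
\end{proof}

\section{Interpolation by pluriharmonic functions}

\subsection{Outline of this section}
Theorems~\ref{thm-int}, \ref{thm-zero} and \ref{thm-conj} are derived in \S\ref{sec-derive} from the following statement.

\begin{proposition}\label{prop-main}
For every $\beta\in(0,1)$ there is $\eta=\eta(d,\beta)>0$ with the following property. Let $\psi$ be a real Borel function with $\|\psi\|_{(\beta)}<\infty$, and let $0<s<s'<1$. Then for $\PP_d$-almost every $X$ and every $\varepsilon>0$ there is $g\in A^2_\eta$ such that
\[
\Re g=\psi\ \text{ on }X\setminus B_{s'}\qquad\text{and}\qquad|g|<\varepsilon\ \text{ on }B_s.
\]
\end{proposition}

We may assume $\|\psi\|_{(\beta)}\le1$. The parameter $\tau$ will be small in terms of $d$ and $\beta$ only. The construction also depends on a starting index $N\ge4$ with $r_N>s'$, which will tend to infinity at the end.

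\subsection{The weights and the multipliers}
For $n\ge N$, define on $\Sph$
\[
\Omega_n=\prod_{N<j\le n}(1+Z_j)^{\sqrt\tau},
\]
and put $\Omega_n(z)=\Omega_n(z/|z|)$ for $z\neq0$. Then $\Omega_N=1$, the sequence $\Omega_n$ is non-decreasing, and $\Omega_n$ is $\FF_n$-measurable. By \eqref{lipZ},
\begin{equation}\label{lipO}
\log\Omega_n\text{ and }\log\Omega_{n+1}\text{ are Lipschitz on $\Sph$ with constant }2\tau/\ell_{n-1}.
\end{equation}
Take $\tau$ so small that $\tau^{-20d\sqrt\tau}\le1.1$. Lemma~\ref{lem-growth} then gives
\begin{equation}\label{supO}
\Omega_n\le C_X\,(1.1)^n,\qquad\text{with $C_X$ independent of $N$.}
\end{equation}
Since $1+\log x\le\tau^{-1/2}x^{\sqrt\tau}$ for $x\ge1$, Lemma~\ref{lem-bern} gives
\begin{equation}\label{bernO}
M(P_{\ell_{n-2},\zeta}\,h,1)\le C\tau^{-1/2}\delta_{n+1}^{-1}\,\frac{\Omega_{n+1}(\zeta)}{\Omega_n(\zeta)}\,\|h\|_{n+1}^2\qquad(h\in V_{n+1}).
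\end{equation}

Let $m_n=\ell_{n-1}^{-2}=\tau^{1-n}$, which is an integer, and define
\[
p_{n,\zeta}(z)=(z\cdot\bar\zeta)^{m_n}P_{\ell_{n-1},\zeta}(z),\qquad\gamma_n=\int_\Sph|p_{n,\zeta}(\xi)|^2\,d\sigma(\zeta).
\]
By unitary invariance, $\gamma_n$ does not depend on $\xi\in\Sph$. Finally, set
\[
d\nu_n=\gamma_n^{-1}\Omega_n\,d\sigma,\qquad W_n(z)=\int_\Sph|p_{n,\zeta}(z)|^2\,d\nu_n(\zeta),\qquad\Gamma_n=(s')^{-m_n}e^{\sqrt{1+2m_n}}.
\]

\begin{lemma}\label{lem-mult}
For $n\ge N$ and $r_n\le|z|\le1$, we have:
\begin{itemize}
\item[(i)] $W_n(z)=(1+O(\tau))\,\Omega_n(z)$;
\item[(ii)] $\displaystyle\int_\Sph|p_{n,\zeta}(z)|\,\frac{\Omega_{n+1}(\zeta)}{\Omega_n(\zeta)}\,d\nu_n(\zeta)\le C\,\Omega_{n+1}(z)$;
\item[(iii)] $|p_{n,\zeta}(z)|\le C\,|P_{\ell_{n-2},\zeta}(z)|^2$ for all $\zeta\in\Sph$.
\end{itemize}
Moreover, $W_N(z)\ge\Gamma_N^{-2}$ for $s'\le|z|\le1$.
\end{lemma}

\begin{proof}
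Write $z=t\xi$, $\ell=\ell_{n-1}$, $m=m_n$ and $\varrho=\varrho(\xi,\zeta)$. When $\varrho\le\ell/2$, we have $|\xi\cdot\bar\zeta|^{2m}\ge(1-\ell^2/4)^{2m}\ge1/2$. So \eqref{peak} gives $\gamma_n\ge c\ell^{2d}$. It also gives
\begin{equation}\label{pdecay}
|p_{n,\zeta}(z)|\le e\cdot e^{-\varrho/(2\ell)}.
\end{equation}

For $r_n\le t\le1$ we have $t^m\ge e^{-\tau}$. Also, $|w|\ge1$ on the closed unit ball, so the exponent $\sqrt w$ in the definition of $P_{\ell,\zeta}$ changes by at most $(1-t)/(2\ell^2)\le\tau/2$ between $\xi$ and $t\xi$. Hence $|p_{n,\zeta}(t\xi)|=(1+O(\tau))|p_{n,\zeta}(\xi)|$. By \eqref{lipO},
\[
|\Omega_n(\zeta)/\Omega_n(\xi)-1|\le e^{2\tau\varrho/\ell}-1\le4\tau e^{\varrho/(2\ell)}.
\]
Together with \eqref{pdecay}, \eqref{vol} and $\gamma_n\ge c\ell^{2d}$, this proves (i). Item (ii) follows in the same way from $\Omega_{n+1}(\zeta)\le e^{2\tau\varrho/\ell}\,\Omega_{n+1}(\xi)$. Item (iii) follows from \eqref{pdecay} and \eqref{peak}, because $2/\ell_{n-2}=2\sqrt\tau/\ell\le1/(2\ell)$.

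On the closed unit ball, $e^{-\sqrt{1+2m}}\le|P_{\ell,\zeta}|\le1$. Thus $|p_{n,\zeta}(t\xi)|\ge t^me^{-\sqrt{1+2m}}|p_{n,\zeta}(\xi)|$ for all $t\le1$. Since $\Omega_N=1$, the last assertion follows.
\end{proof}

\subsection{The successive corrections}
Divide $\D_d\setminus B_{s'}$ into the shells
\[
\A_N=B_{r_{N+1}}\setminus B_{s'},\qquad\A_n=B_{r_{n+1}}\setminus B_{r_n}\quad(n>N).
\]
Let $I_n$ be the interpolation map of Lemma~\ref{lem-mean} for the shell $\A_n$. For $n\ge N$, define inductively
\begin{gather*}
\psi_n=\psi-\sum_{N\le j<n}\Re g_j,\qquad h_{n,\zeta}=I_n\big(\psi_n\,\overline{p_{n,\zeta}}/W_n\big),\\
g_n=\int_\Sph p_{n,\zeta}\,h_{n,\zeta}\,d\nu_n(\zeta),\qquad\EE_n=\int_\Sph\|h_{n,\zeta}\|_{n+1}^2\,d\nu_n(\zeta).
\end{gather*}
The map $\zeta\mapsto h_{n,\zeta}$ is continuous, with values in the finite-dimensional space $V_{n+1}$. So $g_n$ is holomorphic near the closed unit ball, and it vanishes to order at least $m_n$ at $0$. By the definition of $W_n$, we have $g_n=\psi_n$ on $X\cap\A_n$. Also, $g_n=0$ at the points of $X$ in the earlier shells. Consequently,
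\begin{equation}\label{interp}
\sum_{j=N}^n\Re g_j=\psi\quad\text{on }X\cap(\A_N\cup\dots\cup\A_n).
\end{equation}
The objects $\psi_n$, $W_n$ and $\nu_n$ depend only on the part of $X$ in the ball enclosed by $\A_n$; for $n=N$ they are deterministic. Lemma~\ref{lem-mean} and Fubini's theorem therefore give
\begin{equation}\label{energy}
\E\,\EE_n\le\E\int_\Sph\int_{\A_n}\frac{\psi_n^2\,|p_{n,\zeta}|^2}{W_n^2}\,dv\,d\nu_n(\zeta)=\E\int_{\A_n}\frac{\psi_n^2}{W_n}\,dv.
\end{equation}

\begin{lemma}\label{lem-g}
For $n\ge N$,
\begin{equation}\label{near}
\int_{\A_{n+1}}\frac{(\Re g_n)^2}{\Omega_{n+1}}\,dv\le\Big(\frac12+C\tau\Big)\EE_n.
\end{equation}
Moreover, for $r_n\le t\le1$,
\begin{equation}\label{hardy}
\int_\Sph\frac{|g_n(t\xi)|^2}{\Omega_{n+1}(\xi)}\,d\sigma(\xi)\le C\tau^{-1/2}\delta_{n+1}^{-1}\,\EE_n.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $|g_n|^2\le W_n\int|h_{n,\zeta}|^2d\nu_n(\zeta)$. With Lemma~\ref{lem-mult}(i), this yields
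\[
\int_{r_{n+1}\le|z|<1}\frac{|g_n|^2}{\Omega_n}\,dv\le(1+C\tau)\,\EE_n.
\]
By \eqref{lipO}, Lemma~\ref{lem-half} applies with $\omega=1/\Omega_n$, $m=m_n$ and $\kappa=2\tau$. Since $\Omega_{n+1}\ge\Omega_n$, we obtain \eqref{near}.

For \eqref{hardy}, apply the Cauchy-Schwarz inequality differently, and use Lemma~\ref{lem-mult}(ii) and (iii). At $z=t\xi$,
\begin{align*}
|g_n(z)|^2&\le\int_\Sph|p_{n,\zeta}(z)|\frac{\Omega_{n+1}(\zeta)}{\Omega_n(\zeta)}\,d\nu_n(\zeta)\cdot\int_\Sph|p_{n,\zeta}(z)|\,|h_{n,\zeta}(z)|^2\frac{\Omega_n(\zeta)}{\Omega_{n+1}(\zeta)}\,d\nu_n(\zeta)\\
&\le C\,\Omega_{n+1}(\xi)\int_\Sph|P_{\ell_{n-2},\zeta}(z)\,h_{n,\zeta}(z)|^2\,\frac{\Omega_n(\zeta)}{\Omega_{n+1}(\zeta)}\,d\nu_n(\zeta).
\end{align*}
Divide by $\Omega_{n+1}(\xi)$ and integrate in $\xi$. Then use $M(\cdot,t)\le M(\cdot,1)$ and \eqref{bernO}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}
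Put $\alpha_n=(\E\,\EE_n)^{1/2}$.

{\flushleft\bf Claim I.} If $\tau$ is small enough in terms of $d$ and $\beta$, then $\alpha_n\le\Gamma_N(3/4)^{n-N}$ for all $n\ge N$.

For $n=N$, this follows from \eqref{energy} and the last assertion of Lemma~\ref{lem-mult}. Let $n>N$. On $\A_n$ we have $1-|z|^2\le2\delta_n$, so $\|\psi\|_{L^2(\A_n)}\le2\tau^{n\beta/2}$. Also $v(\A_n)\le2d\delta_n$. Hence, for $N\le j\le n-2$, inequality \eqref{hardy} and $\Omega_n\ge\Omega_{j+1}$ give
\[
\int_{\A_n}\frac{|g_j|^2}{\Omega_n}\,dv\le C\tau^{\,n-j-3/2}\,\EE_j.
\]
Now combine \eqref{energy}, Lemma~\ref{lem-mult}(i) and Minkowski's inequality, using \eqref{near} for the term $j=n-1$. We obtain
\[
\alpha_n\le(1+C\tau)\Big[2\tau^{n\beta/2}+\Big(\frac1{\sqrt2}+C\tau\Big)\alpha_{n-1}+C\sum_{j=N}^{n-2}\tau^{(n-j)/2-3/4}\alpha_j\Big].
\]
Assume the claim for the indices below $n$. Since $\Gamma_N\ge1$,
\[
\frac{\alpha_n}{\Gamma_N(3/4)^{n-N}}\le(1+C\tau)\Big[2\Big(\frac43\tau^{\beta/2}\Big)^n+\frac4{3\sqrt2}+C\tau^{1/4}\Big].
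\]
As $\tau\to0$, the right side tends to $4/(3\sqrt2)<1$, uniformly in $n\ge1$. This proves Claim I.

We now fix $\tau$ and define $\eta\in(0,1/2)$ by $\tau^{-\eta}=1.1$. In the rest of the proof, the constants $C'$ may depend on $d,\tau,s,s'$, but not on $n$, $N$ or $X$. By \eqref{hardy} at $t=1$, by \eqref{supO}, and by the order of vanishing of $g_n$,
\begin{equation}\label{means}
M(g_n,t)\le t^{2m_n}M(g_n,1)\le C'C_X\,t^{2m_n}\,(1.1/\tau)^n\,\EE_n\qquad(0<t\le1).
\end{equation}

{\flushleft\bf Claim II.} Almost surely, the series $g^{(N)}=\sum_{n\ge N}g_n$ converges in $A^2_\eta$, and $\Re g^{(N)}=\psi$ on $X\setminus B_{s'}$.

We have
\[
\int_{\D_d}|z|^{2m_n}(1-|z|^2)^{-\eta}\,dv\le Cm_n^{\eta-1}\le C'(1.1\,\tau)^n.
\]
So \eqref{means} gives $\|g_n\|_{(\eta)}\le C'C_X^{1/2}(1.1)^n\EE_n^{1/2}$. By Claim I and $1.1\cdot\frac34<1$, the series $\sum_n(1.1)^n\EE_n^{1/2}$ has finite expectation. This proves the convergence. Convergence in $A^2_\eta$ implies pointwise convergence, so the interpolation property follows from \eqref{interp}.

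{\flushleft\bf Claim III.} As $N\to\infty$, $\sup_{B_s}|g^{(N)}|\to0$ in probability.

Put $s''=(s+s')/2$. By subharmonicity, $\sup_{B_s}|g_n|^2\le C'M(g_n,s'')$. Using \eqref{means}, Claim I and $\Gamma_N\le\Gamma_n$, we obtain
\[
\E\Big[C_X^{-1/2}\sup_{B_s}|g^{(N)}|\Big]\le C'\sum_{n\ge N}\Big(\frac{s''}{s'}\Big)^{m_n}e^{\sqrt{1+2m_n}}\,(1.1/\tau)^{n/2}.
\]
The right side is the tail of a convergent series, because $m_n=\tau^{1-n}$. This proves Claim III.

Along a subsequence of values of $N$, the convergence in Claim III is almost sure. Together with Claim II, this proves the proposition.\qed

\subsection{Proofs of Theorems \ref{thm-int}, \ref{thm-zero} and \ref{thm-conj}}\label{sec-derive}

\begin{proof}[Proof of Theorem \ref{thm-zero}]
Let $\eta_0=\eta(d,1/2)$. Almost surely, the conclusion of Proposition~\ref{prop-main} holds simultaneously for all rational $s<s'$ and all $\psi=\Re q$, where $q$ is a holomorphic polynomial with coefficients in $\mathbb Q+i\mathbb Q$. Fix such an $X$ and a finite set $S$. Choose rationals $s<s'$ such that $S\subset B_s$ and $X\cap B_{s'}=X\cap B_s$. Put $T=S\cup(X\cap B_s)$, and consider the real vector space
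\[
\mathcal U=\{f\in A^2_{\eta_0}:\ \Re f=0\text{ on }X\setminus B_{s'}\}.
\]
For every $q$ as above and every $\varepsilon>0$, this space contains a function $q-g$ with $|g|<\varepsilon$ on $T$. The vectors $\Re q|_T$ are dense in $\R^T$. Hence the linear map $f\mapsto\Re f|_T$ from $\mathcal U$ to $\R^T$ has dense range, and so it is onto. It remains to prescribe the values $b$ on $S$ and $0$ on $T\setminus S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-int}]
Proposition~\ref{prop-main} gives $g\in A^2_{\eta(d,\beta)}$ with $\Re g=\psi$ at all but finitely many points of $X$. Correct the remaining values by Theorem~\ref{thm-zero}, and take $\eta=\min(\eta(d,\beta),\eta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conj}]
By Theorem~\ref{thm-zero} with $S=\{z\}$, there is $f\in A^2_{\eta_0}$ with $\Re f(z)=1$ and $\Re f=0$ on $X$. For real $a$, the number $\sum_xa_xf(x)-f(z)$ has real part $-1$. Thus
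\[
\Delta_0(z;a)\ge\Delta_{\eta_0}(z;a)\ge1/\|f\|_{(\eta_0)}.
\]
The coefficients $a^\RR$ are real and finitely supported, and a fixed point $z$ almost surely does not belong to $X$. The conjecture follows.
\end{proof}

\section{Reconstruction with positive coefficients}\label{sec-pos}

This section contains the proof of Theorem~\ref{thm-pos}. For a continuous function $U$ on $\D_d$, set
\[
\mathcal AU(w)=\int_\Sph U(\varphi_w(\xi/2))\,d\sigma(\xi).
\]
Let $w_0=0,w_1,w_2,\dots$ be the Markov chain with transition operator $\mathcal A$, independent of $X$, and write $\mathbf E$ for the expectation over this chain. Each step has $d_B$-length $\log3$, and the law of $w_n$ is unitarily invariant. Let $\chi(w)$ be the indicator of the event that $X$ meets the ball $\varphi_w(B_{1/10})$.

\begin{lemma}\label{lem-kill}
There is $c_0\in(0,1)$ such that, if $u$ is real pluriharmonic and $u\le0$ on $X$, then $U=u_+^{3/2}$ satisfies $U\le(1-c_0\chi)\,\mathcal AU$ on $\D_d$.
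\end{lemma}

\begin{lemma}\label{lem-walk}
Put $\Theta_n=\mathbf E\prod_{j<n}(1-c_0\chi(w_j))$. There is $c_1>0$ such that, almost surely, $\Theta_n\le e^{-c_1n}$ for all large $n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
Let $f\in A^2_\eta$ and suppose that $u=\Re f\le0$ on $X$. Iterating Lemma~\ref{lem-kill} and applying H\"older's inequality, we obtain
\[
u_+(0)^{3/2}\le\mathbf E\Big[u_+(w_n)^{3/2}\prod_{j<n}(1-c_0\chi(w_j))\Big]\le\Theta_n^{1/4}\big(\mathbf E|f(w_n)|^2\big)^{3/4}.
\]
Since $M(f,t)$ increases with $t$, we have $M(f,t)\le(1-t)^{\eta-1}\|f\|_{(\eta)}^2$. As $1-|w_n|\ge3^{-n}$, it follows that $\mathbf E|f(w_n)|^2\le3^{(1-\eta)n}\|f\|_{(\eta)}^2$. Choose $\eta=\eta_1\in(0,1)$ with $3(1-\eta_1)\log3<c_1$, and let $n\to\infty$. By Lemma~\ref{lem-walk}, almost surely every such $f$ satisfies $\Re f(0)\le0$.

Both $\PP_d$ and the space $A^2_{\eta_1}$ are invariant under the maps $\varphi_z$. So the same conclusion holds almost surely at a countable dense set of points $z$, and by continuity at all points. Thus, almost surely, $f\in A^2_{\eta_1}$ and $\Re f\le0$ on $X$ imply $\Re f\le0$ on $\D_d$. By the Hahn-Banach separation theorem, evaluation at any $z$ lies in the closed convex cone generated by the evaluations at the points of $X$. This is the assertion of the theorem.
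\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-kill}]
The function $U$ is plurisubharmonic, so $U\le\mathcal AU$. After composing with $\varphi_w$, it remains to consider the case where $w=0$ and $u(x)\le0$ at some $x\in B_{1/10}$. We may assume that $u(0)=1$ and $\mathcal AU(0)\le2$. By subharmonicity, $u\le C_1$ on $B_{2/5}$, where $C_1$ depends only on $d$.

For $|y|<1/5$, the mean of $u$ over the circle $\{x+e^{i\theta}y\}$ equals $u(x)\le0$. So $u_+$ has a zero on each of these circles. Apply the one-dimensional Poincar\'e inequality on each circle and integrate in $y$. This gives
\[
1=u_+(0)^2\le C\int_{B_{1/10}}u_+^2\,dv\le C\int_{|z-x|<1/5}u_+^2\,dv\le C\int_{B_{3/10}}|\nabla u_+|^2\,dv.
\]
For a small $c>0$, the function $t\mapsto t_+^{3/2}-c\,t_+^2$ is convex on $(-\infty,C_1]$. Hence the Euclidean Laplacian of $U$ is at least $2c|\nabla u_+|^2$ in $B_{2/5}$, in the sense of distributions. Green's formula in $B_{1/2}$ now gives $\mathcal AU(0)\ge1+c'$, with $c'>0$ depending only on $d$.
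\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-walk}]
Fix a path of the chain. For each integer $i$ with $0\le2i\le d_B(0,w_n)-2$, take the first index $j$ with $d_B(0,w_j)\ge2i$. Then $j<n$ and $d_B(0,w_j)<2i+\log3$. The corresponding balls $\varphi_{w_j}(B_{1/10})$ have $d_B$-radius $\log(11/9)$, so they are disjoint. Their number $k$ is at least $d_B(0,w_n)/2-1$.

Each of these balls contains the same expected number $\mu_0>0$ of points. Since $\det(1-T)\le e^{-\operatorname{tr}T}$ for $0\le T\le1$, the probability that $X$ misses $l$ given balls among them is at most $e^{-l\mu_0}$. Writing $1-c_0\chi=(1-c_0)+c_0(1-\chi)$ and expanding the product, we obtain
\[
\E\prod_{j<n}(1-c_0\chi(w_j))\le(1-c_0+c_0e^{-\mu_0})^k\le Ce^{-\varepsilon d_B(0,w_n)}\le C(1-|w_n|^2)^\varepsilon
\]
for every sufficiently small $\varepsilon>0$.

The function $\xi\mapsto\log|1-\xi\cdot\bar w/2|$ is bounded, uniformly in $w$, and has mean zero on $\Sph$. By \eqref{mob},
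\[
\frac{\mathcal A\big[(1-|\cdot|^2)^\varepsilon\big](w)}{(1-|w|^2)^\varepsilon}=\Big(\frac34\Big)^\varepsilon\int_\Sph\Big|1-\frac{\xi\cdot\bar w}2\Big|^{-2\varepsilon}d\sigma(\xi)=\Big(\frac34\Big)^\varepsilon(1+O(\varepsilon^2)).
\]
For a small fixed $\varepsilon$, the right side is at most $e^{-2c_1}$ with $c_1>0$. Hence $\E\,\Theta_n\le Ce^{-2c_1n}$, and the Borel-Cantelli lemma completes the proof.
\end{proof}

\end{document}
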